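# Unimodular eigenvectors and frequent hypercyclicity at prescribed times: the exact spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grivaux proved that a Banach space operator whose unimodular eigenvectors are spanning with respect to a continuous measure σ is frequently hypercyclic. Under the same hypothesis we obtain a stronger conclusion, on all separable F-spaces. We then determine exactly the measures σ for which the conclusion improves to *hereditary* frequent hypercyclicity on all Banach or Fréchet spaces. They include Lebesgue measure, a case left open by Bayart, Grivaux, Matheron and Menet. On Hilbert spaces the threshold is different, and is of order log log.

## 1. Introduction

Let $X$ be a separable complex F-space, that is, a complete metrizable topological vector space, not necessarily locally convex. Let $T$ be a continuous linear operator on $X$. Throughout, $\sigma$ is a continuous (atomless) probability measure on the unit circle $\mathbb T$.

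We call $T$ **$\sigma$-spanning** if, for every $\sigma$-null Borel set $Z$, the spaces $\ker(T-\lambda)$, $\lambda\in\mathbb T\setminus Z$, span a dense subspace of $X$. The eigenvectors of $T$ are *perfectly spanning* if this holds for some such $\sigma$.

Put $d_N(A)=|A\cap[1,N]|/N$ and $R(x,V)=\{n\ge1:T^nx\in V\}$. The operator $T$ is *frequently hypercyclic* if, for some $x$, the set $R(x,V)$ has positive lower density for every nonempty open $V$. It is *hereditarily frequently hypercyclic* (HFHC) if, given countably many nonempty open sets $V_i$ and sets $A_i\subset\mathbb N$ of positive lower density, there is $x$ such that every $A_i\cap R(x,V_i)$ has positive lower density [BGMM].

### Previous results

* Grivaux [G, Theorem 1.4] proved that perfect spanning implies frequent hypercyclicity on Banach spaces.
* Bayart and Matheron [BM] extended this to Fréchet spaces, and obtained a weakly mixing Gaussian measure of full support.
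* Bayart, Grivaux, Matheron and Menet [BGMM] showed that perfect spanning implies the upper density analogue of HFHC. They proved HFHC itself when $\sigma$ is Lebesgue measure and $X$ is a Banach space, provided that $X$ has type 2 or the eigenvector fields are sufficiently Hölder. They wrote that the Lebesgue case on general Banach spaces "seems out of reach for the moment", and asked whether perfect spanning suffices.
* Zhao [Z] answered this last question negatively, with a Hilbert space operator. He also gave a sufficient condition for HFHC in the form of a bound on the mass of arcs.

### New results

Say that $x$ is **$A$-frequent** if, for every nonempty open $V$ and every $\delta>0$, there is $\eta>0$ such that for all large $N$
$$d_N(A)\ge\delta\ \Longrightarrow\ d_N(A\cap R(x,V))\ge\eta .$$
Then $A\cap R(x,V)$ has positive lower (or upper) density whenever $A$ does. The $\mathbb N$-frequent vectors are the frequently hypercyclic vectors. Put
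$$\widehat A_N(\lambda)=\frac1N\sum_{n\in A,\ n\le N}\lambda^n,\qquad \operatorname{Sp}(A)=\{\lambda\in\mathbb T:\limsup_N|\widehat A_N(\lambda)|>0\}.$$

Give $\mathbb T^m$ the maximum of the arc-length distances, and let $\ell(r)=1/\log(1/r)$ for $0<r<1$. A set has *logarithmic measure zero* if it can be covered by balls of radii $r_i$ with $\sum\ell(r_i)$ arbitrarily small. Call a compact set $K\subset\mathbb T$ **thin** if *every Cartesian power* $K^m$ has logarithmic measure zero.

**Theorem 1.** *Let $T$ be a $\sigma$-spanning operator on a separable complex F-space. Then $T$ is frequently hypercyclic and has an ergodic invariant probability measure of full support. Moreover, let $\mathcal A$ be a countable family of subsets of $\mathbb N$. In each of the following cases, there is a vector that is $A$-frequent for all $A\in\mathcal A$:*

* *(a) $\operatorname{Sp}(A)$ is countable for each $A\in\mathcal A$;*
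* *(b) $\sum_j\sup_\lambda\sigma(B(\lambda,2^{-j}))<\infty$;*
* *(c) $X$ is locally convex and $\sigma$ vanishes on thin sets.*

Case (a) uses only Grivaux's hypothesis. It covers $A=\mathbb N$, and every $A$ for which all the sets $A\cap(A-k)$, $k\ge 0$, have a natural density. Case (b) shows that Lebesgue-spanning operators are HFHC on all separable F-spaces. Case (c) is optimal:

**Theorem 2.** *The following are equivalent.*

1. *$\sigma$ vanishes on thin sets.*
2. *Every $\sigma$-spanning operator on a separable Fréchet space is HFHC.*
3. *Every $\sigma$-spanning operator on a separable Banach space is HFHC.*

Let $\operatorname{cov}(K,r)$ be the least number of closed arcs of length $r$ that cover $K$.

**Theorem 3.** *(a) Let $\psi(r)/\log\log(1/r)\to\infty$ as $r\to0$. Suppose that $\sigma(K)=0$ for every compact $K$ satisfying $\operatorname{cov}(K,r)\le\psi(r)$ for arbitrarily small $r$. Then every $\sigma$-spanning operator on a separable Hilbert space is HFHC.*

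*(b) If $\sigma(K)>0$ for a compact $K$ with $\liminf_{r\to0}\operatorname{cov}(K,r)/\log\log(1/r)=0$, then some $\sigma$-spanning operator on a separable Hilbert space is not HFHC.*

Recall that $\sigma$ is *Rajchman* if its Fourier coefficients tend to zero.

**Corollary 4.** *If $\sigma$ is Rajchman, every $\sigma$-spanning operator on a separable Hilbert space is HFHC. The same statement for Banach spaces is false.*

I have seen only a summary of Zhao's sufficient condition, and claim no priority for the special cases of Theorems 1 and 3(a) that it covers. Section 6 shows that no bound on the mass of arcs captures the condition of Theorem 2. The borderline case between the two parts of Theorem 3 is not decided here.

The idea of spreading an eigenvector over many nearby eigenvectors with Steinhaus coefficients comes from [G]. We choose the eigenvalues at random, in blocks. This makes every limit distribution along $A$ invariant under one circle in each block, and these circles suffice to reach every open set.

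## 2. Three lemmas

Define the Borel set
$$\operatorname{Sp}_m(A)=\{\lambda\in\mathbb T^m:\limsup_N\min_i|\widehat A_N(\lambda_i)|>0\}.$$
For an integer $m\times m$ matrix $Q$, write $\lambda^Q=(\prod_j\lambda_j^{Q_{ij}})_{i}$. A measure $\tau$ on $\mathbb T^m$ is **$A$-free** if
$$\tau\{\lambda:c\lambda^Q\in\operatorname{Sp}_m(A)\}=0\qquad\text{whenever }c\in\mathbb T^m\text{ and }\det Q\ne0 .$$
This property passes to restrictions and multiples of $\tau$.

**Lemma 5.** *(i) If $\operatorname{Sp}(A)$ is countable, every continuous measure on $\mathbb T$ is $A$-free.*

*(ii) If a measure $\tau$ on $\mathbb T^m$ satisfies $\sum_j\sup_\lambda\tau(B(\lambda,2^{-j}))<\infty$, then it is $A$-free for every $A$.*

*Proof.* Part (i) is immediate. For (ii), fix $0<\delta<1$. The function $\widehat A_N$ is $N$-Lipschitz, and $\int_0^{2\pi}|\widehat A_N(e^{it})|^2dt\le2\pi/N$. If $|\widehat A_N(\lambda)|\ge\delta$, then $|\widehat A_N|\ge\delta/2$ on the arc of length $\delta/N$ centred at $\lambda$. Hence a $\delta/N$-separated subset of $\{|\widehat A_N|\ge\delta\}$ has at most $8\pi\delta^{-3}$ points.

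Also $|\widehat A_N-\widehat A_{N'}|\le2^{1-j}|N-N'|$ for $N,N'\ge2^j$. Applying the preceding bound, with $\delta/2$, to $O(1/\delta)$ values of $N$, we see that
$$Z_j=\bigcup_{2^j\le N<2^{j+1}}\{|\widehat A_N|\ge\delta\}$$
is covered by $O_\delta(1)$ arcs of length $2^{-j}$. So $\{\lambda:c\lambda^Q\in Z_j^m\}$ is covered by $O_{\delta,Q}(1)$ balls of radius $2^{-j}$. By Borel–Cantelli, $\tau$-almost no point belongs to infinitely many of these sets. Let $\delta\to0$ along a sequence. ∎

If all the sets $A\cap(A-k)$ have a density, the measures $N|\widehat A_N(e^{it})|^2dt$ converge weak\*. The first paragraph of the proof shows that each point of $\operatorname{Sp}(A)$ is an atom of the limit. So $\operatorname{Sp}(A)$ is countable, as claimed after Theorem 1.

On $\mathbb C^m$ we use the Euclidean norm $|\cdot|$. Define a map $f:\mathbb T^m\to\mathbb C^m$, with $|f|\le1$, and a convex set $\Delta_m$ by
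$$f(z)=(3^{-i}z_i)_{i=1}^m,\qquad \Delta_m=\Big\{w\in\mathbb C^m:\sum w_i=1,\ \sum|w_i|\le3\Big\}.$$
For $t\in\mathbb T$ and $h\in\mathbb Z^m$, write $t^h=(t^{h_1},\dots,t^{h_m})$.

**Lemma 6.** *Let $y\in\mathbb T^m$, $h\in\mathbb Z^m\setminus\{0\}$ and $0<\theta\le3^{-m}/4$. There is a probability measure on $\mathbb T$ under which the mean of $t\mapsto f(yt^h)$ equals its Haar mean plus $\theta w$, for some $w\in\Delta_m$.*

*Proof.* Let $i_0$ be the first index with $p:=h_{i_0}\neq0$. For $|c|\le1$, the probability density $1+\operatorname{Re}(\bar ct^p)$ shifts the mean by the vector $b(c)$ given by
$$b_i(c)=\begin{cases}\frac12 3^{-i}y_ic&\text{if }h_i=p,\\ \frac12 3^{-i}y_i\bar c&\text{if }h_i=-p,\\ 0&\text{otherwise.}\end{cases}$$
Since $\sum_{i>i_0}3^{-i}\le\frac123^{-i_0}$, for every $c\in\mathbb C$ we have
$$\Big|\sum b_i(c)\Big|\ge\tfrac14 3^{-i_0}|c|,\qquad \sum|b_i(c)|\le\tfrac34 3^{-i_0}|c|.$$
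So the real-linear map $c\mapsto\sum b_i(c)$ is a bijection of $\mathbb C$. The solution of $\sum b_i(c)=\theta$ satisfies $|c|\le1$ and $\sum|b_i(c)|\le3\theta$. ∎

Fix an F-norm $\|\cdot\|$ defining the topology of $X$. It is subadditive, and $\|cx\|\le\|x\|$ for $|c|\le1$.

A *field* is a continuous map $E:K\to X$ with $TE(\lambda)=\lambda E(\lambda)$, where the nonempty compact set $K\subset\mathbb T$ is the support of $\sigma|_K$. Let $D$ be the set of all values of all fields. It is stable under scalar multiplication.

**Lemma 7.** *If $T$ is $\sigma$-spanning, then $D$ spans a dense subspace of $X$. In each case of Theorem 1, for all $e\in D$ and $\varepsilon>0$ there are $m\ge1$ and $e_1,\dots,e_m\in X$ such that:*

* *(i) $\|\sum w_ie_i-e\|<\varepsilon$ for all $w\in\Delta_m$.*
* *(ii) For every $\eta>0$ there is a probability measure $\tau$ on $\mathbb T^m$, $A$-free for all $A\in\mathcal A$, such that for $\tau$-almost every $\lambda$ there are $x_i\in\ker(T-\lambda_i)$ with $\|x_i-e_i\|<\eta$, $1\le i\le m$.*

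*Proof.* Let $Y=\overline{\operatorname{span}}\,D$. The set $Z=\{\lambda\in\mathbb T:\ker(T-\lambda)\not\subset Y\}$ is analytic. By the Jankov–von Neumann theorem [K, 18.1], there is a $\sigma$-measurable selection $E(\lambda)\in\ker(T-\lambda)\setminus Y$ on $Z$. If $\sigma(Z)>0$, Lusin's theorem gives a field with values outside $Y$, which is impossible. So $\sigma(Z)=0$, and $Y=X$.

Let $e=E(\lambda_0)$ for a field $E:K\to X$. In cases (a) and (b), take $m=1$ and $e_1=e$. Let $\tau$ be the normalized restriction of $\sigma$ to a small neighbourhood of $\lambda_0$ in $K$, and apply Lemma 5.

In case (c), choose an absolutely convex neighbourhood $U$ of $0$ with $3U\subset\{\|\cdot\|<\varepsilon\}$. Choose a compact neighbourhood $P$ of $\lambda_0$ in $K$ with $E(P)\subset e+U$. As $\sigma(P)>0$, some power $P^n$ does not have logarithmic measure zero. Frostman's lemma [C, §II] gives a probability measure $\tau_0$ on $P^n$ with $\tau_0(B(\lambda,r))\le C\ell(r)$ for small $r$. By Lemma 5(ii), $\tau_0\otimes\tau_0$ is $A$-free for every $A$.

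Put $m=2n$, pick $\alpha\in P^m$ in the support of $\tau_0\otimes\tau_0$, and set $e_i=E(\alpha_i)$. Then (i) holds because $\sum w_i(e_i-e)\in3U$. For (ii), restrict $\tau_0\otimes\tau_0$ to a small neighbourhood of $\alpha$ and normalize. ∎

## 3. Proof of Theorem 1

We first prove the assertion about $\mathcal A$.

### Step 1. A series of eigenvectors

Let $(e^k)_{k\ge1}$ list a countable dense subset of $D$, each element infinitely often. For every $p$, the finite sums $\sum_{k\in I}e^k$ with $I\subset(p,\infty)$ are dense in $X$.

Put $\varepsilon_k=2^{-k}$. For each $k$ make the following choices, in order.

* Apply Lemma 7 to $(e^k,\varepsilon_k)$, obtaining $m=m_k$ and $e_1,\dots,e_m$. Put $J_kw=\sum w_ie_i$.
* Choose $\rho_k>0$ such that $|w|\le\rho_k$ implies $\|J_kw\|<\varepsilon_k$.
* Choose an integer $L_k$ with $L_k^{-1/4}\le\min(\varepsilon_k\rho_k,\,3^{-m_k}/4)$.
* Take $\tau_k$ from Lemma 7(ii), with $\eta=\varepsilon_k/(m_kL_k)$.

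Let $G=\prod_k\prod_{l\le L_k}\mathbb T^{m_k}$. We call the factor with index $(k,l)$ a *block*. Choose $\Lambda\in G$ at random, with independent blocks $\Lambda_{k,l}$ of law $\tau_k$. Almost surely:

**(F)** If $A\in\mathcal A$, and $\chi_1,\dots,\chi_{m_k}$ are characters of $G$ whose restrictions to the block $(k,l)$ are linearly independent in $\mathbb Z^{m_k}$, then $(\chi_i(\Lambda))_i\notin\operatorname{Sp}_{m_k}(A)$.

Indeed, there are only countably many choices. For each of them, conditionally on the other blocks, $(\chi_i(\Lambda))_i=c\Lambda_{k,l}^Q$ with $c$ fixed and $\det Q\ne0$.

Fix $\Lambda$ satisfying (F) for which there are vectors $x_{k,l,i}\in\ker(T-\Lambda_{k,l,i})$ as in Lemma 7(ii). Define continuous functions on $G$ by
$$F_k(z)=L_k^{-3/4}\sum_lf(z_{k,l}),\qquad \Phi_k(z)=L_k^{-3/4}\sum_{l,i}3^{-i}z_{k,l,i}\,x_{k,l,i},\qquad s_k=|F_k|/\rho_k .$$
Then $T\Phi_k(z)=\Phi_k(\Lambda z)$, and
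$$\|\Phi_k(z)-J_kF_k(z)\|<\varepsilon_k,\qquad\quad s_k(z)\le1\ \Longrightarrow\ \|\Phi_k(z)\|<2\varepsilon_k.\tag{1}$$
For Haar measure, orthogonality gives $\int|F_k|^2\le L_k^{-1/2}$, so $\int s_k\le\varepsilon_k$. Thus $S_p=\sum_{k>p}s_k$ has integral at most $2^{-p}$.

Put $\Phi=\sum_k\Phi_k$ wherever the series converges. By (1), it converges wherever $S_0<\infty$. If it converges at $z$, it converges at $\Lambda^nz$, and $\Phi(\Lambda^nz)=T^n\Phi(z)$.

### Step 2. One circle in each block gives full support

**Claim.** *Let $H=\prod_{k,l}\{t^{h_{k,l}}:t\in\mathbb T\}\subset G$, where $h_{k,l}\in\mathbb Z^{m_k}\setminus\{0\}$. Let $\nu\ne0$ be a finite positive $H$-invariant measure on $G$ with $\int S_0\,d\nu<\infty$. Then $\nu\{\|\Phi-v\|<r\}>0$ for all $v\in X$ and $r>0$.*

Let $g$ be Haar distributed in $H$. By invariance and Fubini's theorem, for $\nu$-almost every $y$ the numbers $a_k=\mathbb E\,s_k(yg)$ are summable. It suffices to prove $\mathbb P(\|\Phi(yg)-v\|<r)>0$ for each such $y$. Put $Y_k=\Phi_k(yg)$. We first show that
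$$a_k<1\ \Longrightarrow\ \mathbb P(\|Y_k-e^k\|<4\varepsilon_k)>0.\tag{2}$$

The mean $\bar F=\mathbb EF_k(yg)$ satisfies $|\bar F|\le\rho_k$. In the blocks $(k,l)$, $l\le L_k$, replace the Haar laws by the laws given by Lemma 6 with $\theta=L_k^{-1/4}$, keeping the blocks independent. Since $\Delta_{m_k}$ is convex, the new mean of $F_k(yg)$ is $\bar F+w$ with $w\in\Delta_{m_k}$. Its variance is at most $L_k^{-1/2}\le\rho_k^2$. So some $g_0\in H$ satisfies $|F_k(yg_0)-\bar F-w|\le\rho_k$. At the point $yg_0$,
$$\|\Phi_k-e^k\|\le\|\Phi_k-J_kF_k\|+\|J_k(F_k-\bar F-w)\|+\|J_k\bar F\|+\|J_kw-e^k\|<4\varepsilon_k .$$
This inequality persists on a neighbourhood of $g_0$, which has positive Haar measure. This proves (2).

Choose $p$ with $4\cdot2^{-p}<r/3$ and $a_k<1$ for all $k>p$. Let $u$ be in the support of the law of $Y_1+\dots+Y_p$. Choose a finite set $I\subset(p,\infty)$ with $\|v-u-\sum_{k\in I}e^k\|<r/3$. Consider the events
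$$\|Y_1+\dots+Y_p-u\|<r/3,\qquad \|Y_k-e^k\|<4\varepsilon_k\ \ (k\in I),\qquad s_k(yg)\le1\ \ (k>p,\ k\notin I).$$
They are independent and have positive probabilities. Those of the last kind have probability at least $1-a_k$. As $\sum a_k<\infty$, the intersection of all these events has positive probability. On it, (1) gives $\|\Phi(yg)-v\|<r$. The Claim is proved.

### Step 3. The vector

By Birkhoff's theorem for the rotation by $\Lambda$, the limits
$$S_p^*(z)=\lim_N\frac1N\sum_{n=1}^NS_p(\Lambda^nz)$$
exist Haar-almost everywhere, and $\int S_p^*\le2^{-p}$. Fix $z$ such that $S_0(z)<\infty$, all these limits are finite, and $S_p^*(z)\to0$. Put $x=\Phi(z)$.

Suppose that $x$ is not $A$-frequent for some $A\in\mathcal A$. Then there are a ball $V=B(v,2r)$, a number $\delta>0$ and integers $N_j\to\infty$ with
$$d_{N_j}(A)\ge\delta,\qquad d_{N_j}(A\cap R(x,V))\to0 .$$
Passing to a subsequence, the measures $N_j^{-1}\sum_{n\in A,\,n\le N_j}\delta_{\Lambda^nz}$ converge weak\* to a measure $\nu$ of mass at least $\delta$. Since $S_0$ is lower semicontinuous, $\int S_0\,d\nu\le S_0^*(z)<\infty$.

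For each character $\chi$ we have $|\int\chi\,d\nu|=\lim_j|\widehat A_{N_j}(\chi(\Lambda))|$. By (F), the restrictions to the block $(k,l)$ of the characters with $\int\chi\,d\nu\ne0$ span a proper subspace of $\mathbb Q^{m_k}$. Choose a nonzero integer vector $h_{k,l}$ orthogonal to that subspace. All these characters are trivial on the corresponding group $H$, so $\nu$ is $H$-invariant. By the Claim, $\beta:=\nu\{\|\Phi-v\|<r\}>0$.

The sets $W_p=\{\|\Phi_1+\dots+\Phi_p-v\|<r\}$ are open, and $\liminf_p\nu(W_p)\ge\beta$ by Fatou's lemma. Take $p$ with $2^{1-p}<r$ and $\nu(W_p)>S_p^*(z)$. If $\Lambda^nz\in W_p$ and $S_p(\Lambda^nz)\le1$, then $T^nx\in V$ by (1). Hence
$$\liminf_jd_{N_j}(A\cap R(x,V))\ge\nu(W_p)-S_p^*(z)>0,$$
a contradiction.

### Step 4. The ergodic measure

Case (a) always applies to $\mathcal A=\{\mathbb N\}$, so $T$ is frequently hypercyclic. In that case $m_k=1$ and $\operatorname{Sp}(\mathbb N)=\{1\}$. Thus (F) says that $\chi(\Lambda)\ne1$ for every nontrivial character, and the rotation by $\Lambda$ is ergodic. The image of Haar measure under $\Phi$ is therefore $T$-invariant and ergodic. It has full support by the Claim. ∎

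*Remark.* Theorem 5.1 of the arXiv version of [G] asserts that such Steinhaus series never give ergodic measures. Its proof counts the diagonal terms $p_1=p_2=q_1=q_2$ twice. This is correct for complex Gaussian variables, whose fourth absolute moment is 2, but not for Steinhaus variables.

## 4. Counterexamples: proofs of Theorems 2 and 3(b)

In Theorem 2, the implication 1⇒2 follows from Theorem 1(c), and 2⇒3 is trivial. It remains to construct operators that are not HFHC.

For a sequence $u$, put $[u]_N^2=\frac1N\sum_{n=1}^N\|u_n\|^2$. The next lemma is a form of Gallagher's lemma [Ga].

**Lemma 8.** *Let $\mu$ be a Hilbert-space-valued measure of finite variation on $\mathbb T$, and let $u_n=\int\lambda^nd\mu$. Let $I_t$ be the arc of length $1/N$ centred at $e^{it}$. Then*
$$[u]_N^2\le7N\int_0^{2\pi}\|\mu(I_t)\|^2dt .$$

*Proof.* We have $\int_0^{2\pi}N\mu(I_t)e^{int}dt=u_n\,\frac{\sin(n/2N)}{n/2N}$. The last factor exceeds $0.95$ for $1\le n\le N$. Apply Bessel's inequality and $2\pi/0.95^2<7$. ∎

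### 4.1. A common scheme

Let $K$ be compact with $\sigma(K)>0$. Replacing $K$ by a subset, assume that it is the support of $\sigma|_K$. It is infinite.

Let $\mathcal P$ be the linear span of the linearly independent sequences $g_\lambda=(\lambda^n)_{n\ge0}$, $\lambda\in K$. Each $u\in\mathcal P$ has the form $u_n=\int\lambda^nd\mu_u$ for a unique finitely supported measure $\mu_u$ on $K$. Let $T$ be the backward shift, so that $Tg_\lambda=\lambda g_\lambda$.

A *guess* is a pair $(N,v)$, where $N$ is a positive integer and $v$ is a complex sequence.

**Lemma 9.** *Let $\|\cdot\|$ be a norm on $\mathcal P$ for which $T$, $u\mapsto u_0$ and $\lambda\mapsto g_\lambda$ are continuous. Suppose that for each $k\ge2$ there is a finite list of guesses, such that:*

* *(G1) when the lists are concatenated, each integer $N$ in the $k$-th list is at least $k$ times the preceding one;*
* *(G2) if $\|u\|<k$, then $[u-v]_N\le4/k$ for some $(N,v)$ in the $k$-th list.*

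*Then the completion $X$ of $\mathcal P$ is separable, and on $X$ the operator $T$ is $\sigma$-spanning but not HFHC.*

*Proof.* The map $\lambda\mapsto g_\lambda$ is continuous, and $K\setminus Z$ is dense in $K$ whenever $\sigma(Z)=0$. This gives separability and the spanning property. The coordinates extend to continuous functionals $x\mapsto x_n=(T^nx)_0$ on $X$. Since each list is finite, (G2) extends to $X$.

Let $(N_j,v^j)_{j\ge1}$ be the concatenated list, and put
$$V=\{x:|x_0|>3,\ |x_1|<1\},\qquad A=\mathbb N\setminus\bigcup_{j\ge2}\{n:N_{j-1}<n<N_j,\ |v^j_n|>2\ge|v^j_{n+1}|\}.$$
The set $V$ is open, and it is nonempty because $K$ has at least two points. The complement of $A$ contains no two consecutive integers, so $A$ has lower density at least $1/2$.

Let $x\in X$. If $n\in A\cap R(x,V)$ and $N_{j-1}<n<N_j$, then $|x_n-v^j_n|>1$ or $|x_{n+1}-v^j_{n+1}|>1$. Therefore
$$d_{N_j}(A\cap R(x,V))\le\frac{N_{j-1}+1}{N_j}+2[x-v^j]_{N_j}^2 .$$
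For every large $k$, some guess in the $k$-th list makes the right side at most $2/k+32/k^2$. So $A\cap R(x,V)$ has lower density zero for every $x$. ∎

We construct the lists by induction on $k$. Below, $N_*$ denotes the last integer already used, and $N_*=1$ at the start.

### 4.2. Proof of Theorem 2, 3⇒1

Let $K$ be thin with $\sigma(K)>0$. Let $|u|_1$ be the total variation of $\mu_u$.

**Reduction to boundedly many atoms.** Put $\gamma=1/(28k^4)$ and $m=28k^6+1$. Let $u\in\mathcal P$ with $|u|_1\le k^2$. List the atoms of $\mu_u$ by increasing argument. Cut the list into consecutive groups, closing a group as soon as its variation exceeds $\gamma$. There are at most $m$ groups. Moving the mass of each group to its last point gives
$$u'=\sum_{i=1}^mc_ig_{\lambda_i},\qquad\lambda\in K^m,\qquad\sum|c_i|\le k^2 .$$

The measure $\mu=\mu_{u-u'}$ has total mass zero and variation at most $2k^2$. Its distribution function is bounded in modulus by $\gamma$, so $|\mu(I)|\le2\gamma$ for every arc $I$. Since $\int_0^{2\pi}|\mu|(I_t)\,dt\le2k^2/N$, Lemma 8 gives
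$$[u-u']_N^2\le28\gamma k^2=k^{-2}\qquad\text{for every }N.\tag{3}$$

**The $k$-th list.** Let $c^1,\dots,c^q$ be a $1/k$-net, for the $\ell^1$ norm, of $\{c\in\mathbb C^m:\sum|c_i|\le k^2\}$. Put $b=\log(N_*k^{q+3})$. Since $K$ is thin, $K^m$ is covered by finitely many balls $B(\alpha^s,r_s)$ with $r_1\ge r_2\ge\cdots$ and $\sum\ell(r_s)\le1/b$. Then $s\ell(r_s)\le1/b$, that is, $r_s\le e^{-bs}$.

For each ball $s$ and each $1\le l\le q$, take the guess
$$N=N_*k^{(s-1)q+l},\qquad v=\sum_ic^l_i\,g_{\alpha^s_i}.$$
In lexicographic order these guesses satisfy (G1), and $k^2Nr_s\le1/k$.

Given $u$ and $u'$ as above, choose $s$ with $\lambda\in B(\alpha^s,r_s)$, and $l$ with $c^l$ within $1/k$ of $c$. For the corresponding guess and $n\le N$,
$$|u'_n-v_n|\le1/k+k^2Nr_s\le2/k.$$
With (3), this proves
$$|u|_1\le k^2\ \Longrightarrow\ [u-v]_N\le3/k\ \text{ for some guess in the $k$-th list}.\tag{4}$$

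**The norm.** Let $M_k$ be the last integer of the $k$-th list, and put $t_k=k^3(M_k+1)$. Define
$$|u|_*=\sup_{n\ge0}\frac{|u_n|}{n+1},\qquad p_k(u)=\inf_{w\in\mathcal P}\big(|w|_1+t_k|u-w|_*\big),\qquad\|u\|=\sup_{k\ge2}\frac{p_k(u)}k .$$
Since $|u|_*\le p_k(u)\le|u|_1$, this is a norm for which $u\mapsto u_0$ is continuous. From $|Tu|_1=|u|_1$ and $|Tu|_*\le2|u|_*$ we get $\|T\|\le2$. Moreover
$$\|g_\lambda-g_{\lambda'}\|\le\sup_k\frac{\min(2,\,t_k|\lambda-\lambda'|)}{k}\longrightarrow0\qquad(\lambda'\to\lambda).$$

Finally, if $\|u\|<k$, there is $w\in\mathcal P$ with $|w|_1\le k^2$ and $|u_n-w_n|\le1/k$ for all $n\le M_k$. Applying (4) to $w$ gives (G2). Lemma 9 completes the proof of Theorem 2. ∎

### 4.3. Proof of Theorem 3(b)

Fix $k$ and $N_*$. For $r>0$ put
$$M=\operatorname{cov}(K,r),\qquad q=(3k^3)^{2M},\qquad\Gamma=24M^2k^{q+3}.$$
We have $\log(N_*\Gamma^M)\le e^{CM}$, where $C$ depends only on $k$ and $N_*$. By the hypothesis on $K$, we can choose $r$ with $r\Gamma^M\le1/N_*$.

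**Clusters.** For $t\ge r$, the closed $t$-neighbourhood of $K$ has between $1$ and $M$ components, and their number is nonincreasing in $t$. So for some $t\in\{r,r\Gamma,\dots,r\Gamma^{M-1}\}$ this number is the same at $t$ and at $\Gamma t$.

The components at level $t$ partition $K$ into at most $M$ relatively clopen sets $K_i$. Their mutual distances exceed $2\Gamma t$, and their diameters are at most $\varrho:=3Mt<1/2$. Pick $\alpha_i\in K_i$, and put
$$c_{i,j}(u)=\int_{K_i}\Big(\frac{\lambda-\alpha_i}{2\varrho}\Big)^jd\mu_u(\lambda),\qquad p_k(u)^2=\sum_i\sum_{j\ge0}|c_{i,j}(u)|^2 .$$
Then $p_k(g_\lambda)^2\le4/3$, and $\lambda\mapsto g_\lambda$ is continuous for $p_k$. Since $c_{i,j}(Tu)=\alpha_ic_{i,j}(u)+2\varrho\,c_{i,j+1}(u)$, we also have $p_k(Tu)\le2p_k(u)$.

**The $k$-th list.** The Euclidean ball of radius $k^2$ in complex dimension at most $M$ has a $1/k$-net $c^1,\dots,c^q$. Take the guesses
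$$N=\lceil1/(\Gamma t)\rceil k^l,\qquad v=\sum_ic^l_i\,g_{\alpha_i}\qquad(1\le l\le q).$$
They satisfy (G1), and $2\varrho N\le12Mk^q/\Gamma=1/(2Mk^3)$.

Let $p_k(u)\le k^2$, and put $u'=\sum_ic_{i,0}(u)g_{\alpha_i}$. Expanding $\lambda^n$ about $\alpha_i$ on $K_i$ gives, for every guess and all $n\le N$,
$$|u_n-u'_n|\le Mk^2\big((1+2\varrho)^n-1\big)\le1/k .$$
Choose $c^l$ within $1/k$ of $(c_{i,0}(u))_i$. The points $\alpha_i$ are more than $1/N$ apart, so Lemma 8 gives $[u'-v]_N\le\sqrt7/k$. Thus $[u-v]_N\le4/k$.

**The norm.** The Hilbertian norm
$$\|u\|^2=\sum_{n\ge0}2^{-n}|u_n|^2+\sum_{k\ge2}k^{-2}p_k(u)^2$$
satisfies (G2) and makes $T$ and $u\mapsto u_0$ bounded. The map $\lambda\mapsto g_\lambda$ is continuous by dominated convergence. Apply Lemma 9. ∎

## 5. Proof of Theorem 3(a)

Here $X$ is a Hilbert space. By Lemma 7 and separability, there are fields $E_i:K_i\to X$, $i\ge1$, bounded by 1, whose values span a dense subspace. Let $\Omega$ be the disjoint union of the $K_i$, with the measure $\mathfrak m=\sum2^{-i}\sigma|_{K_i}$. Let $E:\Omega\to X$ and $\lambda:\Omega\to\mathbb T$ be the resulting eigenvector and eigenvalue maps.

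We use the Gaussian construction of [BG]. Let $W$ be complex Gaussian white noise on $(\Omega,\mathfrak m)$, and put $x_Q=\int_QE\,dW$ for Borel sets $Q\subset\Omega$. Then $\mathbb E\|x_Q\|^2\le\mathfrak m(Q)$, and disjoint sets give independent vectors. The vector $T^nx_Q=\int_Q\lambda^nE\,dW$ has the same law as $x_Q$.

For $h\in L^2(Q)$ put $a_h=\int_QhE\,d\mathfrak m$. We need two standard facts; see [B]. The Cameron–Martin formula and symmetry give
$$\mathbb P(\|x_Q-a_h\|\le\varepsilon)\ge e^{-\|h\|_2^2}\,\mathbb P(\|x_Q\|\le\varepsilon).\tag{5}$$
If a continuous function $\Psi:X\to\mathbb R$ satisfies $|\Psi(y+a_h)-\Psi(y)|\le b\|h\|_2$ for all $y$ and $h$, Gaussian concentration gives
$$\mathbb P\big(|\Psi(x_Q)-\mathbb E\Psi(x_Q)|>t\big)\le2e^{-t^2/(2b^2)}.\tag{6}$$

Put $x=x_\Omega$.

**Claim.** *Given $A\subset\mathbb N$, a ball $V=B(v,5\varepsilon)$, a compact set $C\subset X$ and $0<\delta<1$, there is $\eta>0$ such that, almost surely, for all large $N=2^j$,*
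$$d_N(A\cap R(x,C))\ge\delta\ \Longrightarrow\ d_N(A\cap R(x,V))\ge\eta .$$

The Claim implies the theorem. Choose compact sets $C_l$ with $\mathbb P(x\notin C_l)\le2^{-l}$. By Birkhoff's theorem, almost surely the densities of the sets $R(x,C_l)$ exist and tend to 1. Apply the Claim to the countably many given sets $A_i$, to a ball inside each $V_i$, to all $C_l$ and to all rational $\delta$. If $A_i$ has lower density greater than $2\delta$, the premise holds for a suitable $l$ and all large $j$. So $A_i\cap R(x,V_i)$ has lower density at least $\eta/2$.

*Proof of the Claim.* **Choice of a well-spread part of the noise.** By compactness, there are distinct points $\omega_1,\dots,\omega_s\in\Omega$ and $M>0$ such that each $y\in C$ admits coefficients with
$$\sum|c_i|\le M,\qquad\Big\|v-y-\sum c_iE(\omega_i)\Big\|<\varepsilon .$$
Choose disjoint compact neighbourhoods $P_i$ of the $\omega_i$, each inside a single summand of $\Omega$, on which $\|E-E(\omega_i)\|\le\varepsilon/M$. We also regard each $P_i$ as a subset of $\mathbb T$.

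Let $r_j=2\pi2^{-j}$. Let $Z_j$ be the union of the closed dyadic arcs of length $r_j$ whose $\sigma$-measure exceeds $1/\psi(r_j)$. There are at most $\psi(r_j)$ such arcs. We have $\liminf_j\sigma(P_i\setminus Z_j)>0$. Otherwise $\sum_{j\in J}\sigma(P_i\setminus Z_j)<\sigma(P_i)$ for some infinite set $J$, and $P_i\cap\bigcap_{j\in J}Z_j$ would contradict the hypothesis on $\sigma$.

Fix $\beta>0$ with $\sqrt{s\beta}\le\delta\varepsilon/4$ and $\beta<\liminf_j\mathfrak m(P_i\setminus Z_j)$ for every $i$. For large $j$, choose $P_{i,j}\subset P_i\setminus Z_j$ with $\mathfrak m(P_{i,j})=\beta$. Put
$$Q=\bigcup_iP_{i,j},\qquad x'=x_Q,\qquad x''=x-x'.$$
The vectors $x'$ and $x''$ are independent, and $\mathbb E\|x'\|\le\delta\varepsilon/4$.

Every arc $I$ of length $1/N=2^{-j}$ satisfies
$$\mathfrak m(Q\cap\lambda^{-1}(I))\le\kappa_j:=2s/\psi(r_j)=o(1/\log j).$$
Lemma 8 and the Cauchy–Schwarz inequality therefore give
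$$\frac1N\sum_{n=1}^N\|T^na_h\|^2\le7\kappa_j\|h\|_2^2\qquad(h\in L^2(Q)).\tag{7}$$

**Reaching $V$.** Let $\varphi:X\to[0,1]$ be $1/\varepsilon$-Lipschitz, equal to 1 on $\overline B(v,4\varepsilon)$ and to 0 outside $V$. If $\operatorname{dist}(y,C)\le\varepsilon$, a suitable $h=\beta^{-1}\sum c_i1_{P_{i,j}}$ satisfies $\|v-y-a_h\|\le3\varepsilon$ and $\|h\|_2^2\le M^2/\beta$. By (5),
$$\mathbb E\varphi(y+T^nx')=\mathbb E\varphi(y+x')\ge\eta_0:=\tfrac12e^{-M^2/\beta}.\tag{8}$$

**Concentration.** Consider
$$\Psi_1=\frac1N\sum_{n=1}^N\|T^nx'\|,\qquad\Psi_2=\frac1N\sum_{n\in A,\ n\le N}\varphi(T^nx''+T^nx').$$
By (7), inequality (6) applies to both, conditionally on $x''$, with $b^2=O(\kappa_j)$ uniformly in $x''$. The resulting bounds are summable in $j$. So almost surely, for large $j$,
$$\Psi_1\le\delta\varepsilon/2,\qquad\Psi_2\ge\mathbb E(\Psi_2\mid x'')-\delta\eta_0/4 .$$

Suppose that $d_N(A\cap R(x,C))\ge\delta$. By the first inequality, at least $\delta N/2$ integers $n\in A\cap[1,N]$ satisfy $\operatorname{dist}(T^nx'',C)\le\varepsilon$. By (8), $\mathbb E(\Psi_2\mid x'')\ge\delta\eta_0/2$. Hence $d_N(A\cap R(x,V))\ge\Psi_2\ge\delta\eta_0/4$. ∎

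## 6. Corollary 4 and an example

### Rajchman measures on Hilbert spaces

Let $\sigma$ be Rajchman, and take $\psi(r)=\sqrt{\log(1/r)}$. Suppose that $\operatorname{cov}(K,r)\le\psi(r)$ for arbitrarily small $r$, and fix $n_0\ge1$. For such an $r$, Dirichlet's theorem gives a positive multiple $n\le n_020^{\psi(r)}$ of $n_0$ with $|\alpha^n-1|\le2\pi/20$ at the centre $\alpha$ of each covering arc.

Since $nr\to0$ as $r\to0$, there are arbitrarily large $n$ with $\operatorname{Re}\lambda^n\ge1/2$ on $K$. A restriction of a Rajchman measure is Rajchman, so $\sigma(K)=0$. Theorem 3(a) applies.

### A Rajchman measure on a thin set

By Theorem 2, such a measure completes the proof of Corollary 4, since Rajchman measures are continuous. We use a classical concentration technique from the theory of thin sets of multiplicity. Integrals are taken with respect to normalized Lebesgue measure.

**Claim.** *Given a smooth function $f\ge0$ on $\mathbb T$, $m\ge1$ and $\varepsilon>0$, there is a smooth $g\ge0$ such that $\operatorname{supp}g\subset\operatorname{supp}f$, $\|\hat g-\hat f\|_\infty<\varepsilon$, and $(\operatorname{supp}g)^m$ is covered by balls with $\sum\ell(r_i)<\varepsilon$.*

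Cut $\mathbb T$ into equal closed arcs, and list the unions of at most $m$ of them as $U_1,\dots,U_p$. If the arcs are short enough, there are smooth functions $0\le\chi_i\le1$, equal to 1 near $U_i$, with $\int\chi_if<\varepsilon$. Starting from $g=f$, we modify $g$ a total of $p$ times, maintaining
$$\|\hat g-\hat f\|_\infty<\varepsilon,\qquad\int\chi_ig<\varepsilon\quad(1\le i\le p).\tag{9}$$

At step $i$, replace $g$ by $g'=g(1-\chi_i)+g\chi_i\,\phi(\lambda^Q)$, where $Q\in\mathbb N$ and $\phi\ge0$ is smooth with mean 1. Then
$$\widehat{g'}(n)-\hat g(n)=\sum_{l\ne0}\hat\phi(l)\,\widehat{\chi_ig}(n-lQ).$$
Here $|\hat\phi|\le1$ and $\widehat{\chi_ig}\in\ell^1$. As $Q\to\infty$, this difference tends to 0 for each fixed $n$, and its supremum norm is at most $\int\chi_ig+o(1)$. Both statements are uniform in $\phi$. Since $\hat g-\hat f\in c_0$ and all the cutoffs have summable Fourier coefficients, (9) persists for some large $Q$, whatever $\phi$ is.

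Now choose $\phi$ with support so small that $U_i\cap\operatorname{supp}g'$ is covered by $Q$ arcs of radius $r$, with $Q^m\ell(r)<\varepsilon/p$. The supports decrease at each step, and the sets $U_i^m$ cover $\mathbb T^m$. This proves the Claim.

Start with $f_0=1$, and obtain $f_m$ from $f_{m-1}$ by applying the Claim with $m$ and $\varepsilon=4^{-m}$. The sequences $\hat f_m$ converge uniformly. So the $f_m$ converge weak\* to a positive Rajchman measure of mass at least $2/3$, carried by $K=\bigcap\operatorname{supp}f_m$. Projecting the covers of $K^{m'}$, $m'\ge m$, onto $K^m$ shows that $K$ is thin. ∎

### Theorem 2 goes beyond every bound on the mass of arcs

*Let $\omega$ be a positive increasing function with $\omega(0+)=0$. There is a $\sigma$ that vanishes on thin sets and whose support has zero Hausdorff measure for the gauge $\omega$.* In particular, no nonzero positive measure $\tau$ on that support satisfies $\tau(I)\le C\omega(|I|)$ for all arcs $I$.

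List the nonempty finite binary words as $w_1,w_2,\dots$, with $|w_l|\le l$. Choose integers $1\le n_1<n_2<\cdots$ with $2^{n_l}\omega(2\pi2^{-n_{l+1}})<2^{-l}$. Generate the binary digits of $\theta\in[0,1]$ by fair coin tosses, except that all digits in positions $(n_l,n_{l+1}]$ are set to 0 when the digit sequence begins with $w_l$. Let $\sigma$ be the law of $e^{2\pi i\theta}$. It is continuous, because every digit sequence involves infinitely many tosses.

The sequences beginning with $w_l$ fall into at most $2^{n_l}$ closed arcs of length $2\pi2^{-n_{l+1}}$. Using all words of a given large length shows that the support of $\sigma$ has zero $\omega$-measure.

Let $P$ be compact with $\sigma(P)>0$. Two distinct dyadic arcs $I,I'$ of the same generation meet $P$ in positive measure. Outside a fixed finite set of positions, no digit is forced for both coordinates of a point of $I\times I'$. So $\sigma|_{P\cap I}\otimes\sigma|_{P\cap I'}$ gives mass $O(r)$ to balls of radius $r$. Thus $P^2$ does not have logarithmic measure zero, and $P$ is not thin. ∎
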